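\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{Tangent spaces of orbit closures for Dynkin quivers:\\ a uniform proof}
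\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a representation of a Dynkin quiver over an algebraically closed field.
Its orbit closure $\ov{\CO}_M$ is the reduced scheme underlying a scheme $\CC_M$
given by rank conditions. Bobi\'nski and Zwara proved that in type $\mathbb D$
these two schemes have the same Zariski tangent spaces. We give a short proof of
their theorem, whose main step is a dimension count in a vector space of
homomorphisms. The proof uses neither derived categories nor the shape of the
Dynkin graph, so it covers type $\mathbb E$ as well.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $\Bbbk$, with no restriction on the
characteristic, and write $\Bbbk[\varepsilon]$ for the algebra of dual numbers.
Let $Q=(Q_0,Q_1)$ be a finite quiver with arrows $\alpha\colon s\alpha\to t\alpha$.
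Its finite dimensional representations form a category $\rep(Q)$, in which we put
$[X,Y]=\dim\Hom_Q(X,Y)$. For $\dd\in\mathbb N^{Q_0}$, the representations on the
spaces $\Bbbk^{\dd_a}$ are the points of an affine space $\rep_Q^\dd$, on which
$\GL_\dd=\prod_a\GL_{\dd_a}$ acts by base change. If $M$ has dimension vector $\dd$,
then the points isomorphic to $M$ form an orbit $\CO_M$. We give its closure
$\ov{\CO}_M$ the reduced structure. For Dynkin quivers, Bongartz~\cite{Bo}
determined the points of this closure.

\begin{thm}\label{bongartz}
Let $Q$ be a Dynkin quiver and $M,N\in\rep_Q^\dd(\Bbbk)$. Then $N$ lies in
$\ov{\CO}_M$ if and only if $[X,N]\geq[X,M]$ for all $X\in\rep(Q)$. \qed
\end{thm}

Riedtmann and Zwara~\cite{RZ} turned these inequalities into a scheme. Take a matrix
whose rows and columns are labelled by vertices of $Q$, and in which each entry is a
linear combination of paths from the label of its column to the label of its row.
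Evaluating it at $L\in\rep_Q^\dd$ gives a block matrix $\Theta(L)$. The \emph{rank
scheme} $\CC_M\subseteq\rep_Q^\dd$ is cut out by the minors of size
$1+\rk\Theta(M)$ of all such $\Theta$. It is $\GL_\dd$-stable and contains $\ov{\CO}_M$.

In type $\mathbb A$ one has $\CC_M=\ov{\CO}_M$, by Lakshmibai and Magyar~\cite{LM}
for the equioriented quiver and by~\cite{RZ} in general. Bobi\'nski and
Zwara~\cite{BZ} asked whether in types $\mathbb D$ and $\mathbb E$ the tangent spaces
at least agree, and proved that they do in type $\mathbb D$. We prove this for all
types at once.

\begin{thm}\label{main}
Let $Q$ be a Dynkin quiver and $M\in\rep(Q)$. Then
$\ov{\CO}_M(\Bbbk[\varepsilon])=\CC_M(\Bbbk[\varepsilon])$. That is, the two schemes
have the same closed points, and $T_N\ov{\CO}_M=T_N\CC_M$ at each such point $N$.
\end{thm}

The proof also recovers the description of this space given in~\cite{RZ,BZ}. A vector
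$Z\in T_N\rep_Q^\dd$ belongs to it exactly when the self-extension of $N$ defined by
$Z$ stays exact under $\Hom_Q(X,?)$ for every $X$ with $[X,N]=[X,M]$. We make no claim
about the reducedness of $\CC_M$.

The proof in~\cite{BZ} is a descending induction on $\dim\CO_N$. Its inductive step
rests on a study of functions on the meshes of the derived category, where it is
essential that homomorphism spaces between indecomposables have dimension at most~$2$.
We look at the equations of $\ov{\CO}_M$ instead. To the pair $(M,N)$ we attach an
algebra $\Lambda$, a dimension vector $\vv$, and an exact functor which takes the
$\Lambda$-modules of dimension vector $\vv$ into $\ov{\CO}_M$. The equations relevant
to $T_N\ov{\CO}_M$ become elements of $\Lambda$ annihilating these modules, and a
dimension count shows that such elements are zero. They therefore annihilate modules
of every dimension vector, and these modules supply all the tangent vectors we need.

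Several ingredients have precedents. The algebra $\Lambda$ is a truncated version of
the framed mesh category behind Nakajima's graded quiver varieties~\cite{Na}, which
were linked to representations of $Q$ in~\cite{HL,LP,KS}. Our functor plays the role
of the stratifying functor of Keller and Scherotzke~\cite{KS}, and Lemma~\ref{injdim}
is akin to their Gorenstein property. We construct the functor in the manner of the
monads of Kronheimer and Nakajima~\cite{KN}, from sums of almost split sequences as
used by Riedtmann~\cite{Ri}. The subfunctor $\CE$ and Lemma~\ref{upper} come
from~\cite{Zw,RZ}. Splitting tangent vectors into blocks and rescaling the summands
of $N$ are devices used in~\cite{BZ}. Related work on transversal slices is announced
in~\cite{Zt}. None of these results is assumed below.

Section~\ref{algebra} is devoted to $\Lambda$ and the functor, and
Section~\ref{geometry} deduces Theorem~\ref{main}. Besides Theorem~\ref{bongartz},
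which~\cite{BZ} uses too, we need only textbook facts. Those on quivers can be found
in~\cite{ASS,ARS}.

\section{Framed mesh algebras for representations of Dynkin quivers}\label{algebra}

This section provides the two algebraic facts behind Theorem~\ref{main}, namely
Propositions~\ref{faithful} and~\ref{functor}. We fix a Dynkin quiver $Q$ and
representations $M$ and $N$ with the same dimension vector such that
\[
\delta(X):=[X,N]-[X,M]\geq0\qquad\text{for all $X\in\rep(Q)$.}
\]
Note that $\delta$ vanishes on projective representations.

\subsection{Almost split sequences}

Let $\Gamma$ be the Auslander--Reiten quiver of $Q$. We identify its vertices with
representatives of the indecomposables. It is finite and has neither multiple arrows
nor oriented cycles, and each vertex $X$ satisfies $\End_Q(X)=\Bbbk$ and
$\Ext^1_Q(X,X)=0$. Put $E_X=\bigoplus_{X\to Y}Y$, the sum being over the arrows of
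$\Gamma$ starting at $X$. We choose an irreducible map for each arrow in such a way
that, for each non-injective $X$, these maps form an almost split sequence
\begin{equation}\label{ass}
0\to X\to E_X\to\tau^-X\to0.
\end{equation}
To do so, move along $\Gamma$ and take for the maps ending at $\tau^-X$ the components
of a cokernel of $X\to E_X$. For injective $X$ we put $\tau^-X=0$. In both cases
$X\to E_X$ is left almost split with cokernel $\tau^-X$. Writing $\mult_X(U)$ for the
multiplicity of $X$ as a direct summand of $U\in\rep(Q)$, we thus have
\begin{align}
[X,U]-[E_X,U]+[\tau^-X,U]&=\mult_X(U),\label{multleft}\\
[U,Y]-[U,E_{\tau Y}]+[U,\tau Y]&=\mult_Y(U)\qquad\text{for non-projective $Y$.}
\label{multright}
\end{align}

\subsection{The algebra $\Lambda$}

Write $N=\bigoplus_{i\in J}N^i$, where the $N^i$ are vertices of $\Gamma$. We define
a quiver $\Sigma$ with two kinds of vertices. The \emph{ordinary} ones are the
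vertices $X$ of $\Gamma$ with $\delta(X)>0$, and the \emph{frozen} ones are the
elements of $J$. Its arrows are
\[
Y\to X\quad\text{for each arrow $X\to Y$ of $\Gamma$},\qquad
\tau^-N^i\to i\quad\text{and}\quad i\to N^i\quad\text{for each $i\in J$},
\]
where an arrow is present only if both its ends are vertices of $\Sigma$. List the
vertices of $\Gamma$ so that $Y$ precedes $X$ for each arrow $X\to Y$, and insert the
indices $i$ with $N^i=X$ just before $X$. This orders the vertices of $\Sigma$
linearly, and every arrow goes from a smaller vertex to a larger one.

Let $\Lambda$ be the path algebra of $\Sigma$ modulo the following relations: whenever
$X$ and $\tau^-X$ are both ordinary vertices, the sum of all paths of length two from
$\tau^-X$ to $X$ is zero. The middle vertices of these paths are all the direct
successors of $\tau^-X$ in $\Sigma$, and also all the direct predecessors of $X$. We
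write $\Lambda(x,y)$ for the span in $\Lambda$ of the paths from $x$ to $y$, and
compose paths from right to left.

A finite dimensional $\Lambda$-module $R$ consists of spaces $R(x)$ and maps
$R(\omega)\colon R(x)\to R(y)$ for $\omega\in\Lambda(x,y)$. We put $R(X)=0$ if $X$ is
zero or is an indecomposable with $\delta(X)=0$. Then for every vertex $X$ of $\Gamma$
the arrows of $\Sigma$ give a complex
\begin{equation}\label{mesh}
R(\tau^-X)\to R[X]\to R(X),\qquad\text{where}\quad
R[X]=\bigoplus_{X\to Y\text{ in }\Gamma}R(Y)\oplus\bigoplus_{N^i=X}R(i).
\end{equation}
Let $S_x$ and $P_x=\Lambda(x,?)$ be the simple and the indecomposable projective
module at $x$. Finally, define a dimension vector $\vv$ by
\[
\vv(X)=\delta(X)\quad\text{for ordinary $X$},\qquad\vv(i)=1\quad\text{for $i\in J$}.
\]
All its coordinates are positive.

\subsection{Modules of dimension vector $\vv$}

The following fact is the heart of the proof.

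\begin{prop}\label{faithful}
Let $p,q\in J$ and $\omega\in\Lambda(q,p)$. If $R(\omega)=0$ for every
$\Lambda$-module $R$ of dimension vector $\vv$, then $\omega=0$.
\end{prop}

We shall test $\omega$ on quotients of the projective module $F=\bigoplus_{i\in J}P_i$.

\begin{lem}\label{injdim}
If $G$ is a quotient of $F$, then $\Ext^2_\Lambda(?,G)=0$.
\end{lem}

\begin{proof}
It suffices to consider a simple module $S_z$. If no relation starts at $z$, then the
radical of $P_z$ is projective and we are done. Otherwise $z=\tau^-X$ for an ordinary
vertex $X$, and a projective resolution of $S_z$ begins with
$P_X\to\bigoplus_{z\to y}P_y\to P_z$. Hence $\Ext^2_\Lambda(S_z,G)$ embeds in the
cokernel of $G[X]\to G(X)$. This cokernel is zero, because $G$ is generated at frozen
vertices.
\end{proof}

\begin{lem}\label{count}
Let $P$ be a projective $\Lambda$-module and $y$ a vertex of $\Sigma$. Consider the set
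of $\theta\in\Hom_\Lambda(P,F)$ for which $y$ is the smallest vertex where $\theta$ is
not injective. Its codimension is at least $\dim F(y)-\dim P(y)+1$.
\end{lem}

\begin{proof}
Let $\theta$ lie in this set, and let $K$ be its kernel and $U$ its image. Let $G$ be
the quotient of $F$ by the submodule formed by the spaces $F(z)$ with $z>y$. By
Lemma~\ref{injdim},
\[
\Ext^1_\Lambda(U,G)\simeq\Ext^2_\Lambda(F/U,G)=0.
\]
So each homomorphism $K\to G$ extends to $P$, and then lifts to a homomorphism
$P\to F$. As $K$ vanishes before $y$ and $G$ vanishes after $y$, every linear map
$K(y)\to F(y)$ defines a homomorphism $K\to G$. Hence, for non-zero $w\in K(y)$, the
evaluation map
\[
e_w\colon\Hom_\Lambda(P,F)\to F(y),\qquad\varphi\mapsto\varphi_y(w),
\]
is surjective, and $\theta\in\Ker e_w$.

The lines $\Bbbk w\subseteq P(y)$ with $e_w$ surjective form an open subset of the
projective space of $P(y)$. Over this subset the spaces $\Ker e_w$ form a vector
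bundle, whose total space has dimension
\[
\dim P(y)-1+\dim\Hom_\Lambda(P,F)-\dim F(y).
\]
We have just seen that its image in $\Hom_\Lambda(P,F)$ contains the set in question.
\end{proof}

\begin{lem}\label{exists}
There is a projective $\Lambda$-module $P$ with $\dim F(x)-\dim P(x)=\vv(x)$ for every
vertex $x$ of $\Sigma$.
\end{lem}

\begin{proof}
We build $P$ vertex by vertex, starting from zero. Suppose that $P$ is a direct sum of
modules $P_z$ with $z<x$, and that the equality holds at all vertices smaller than $x$.
It is enough to show that $\dim F(x)-\dim P(x)\geq\vv(x)$, since we can then add copies
of $P_x$ to $P$.

If $x=i$ is frozen, then no relation ends at $x$. So $P(i)\simeq P(\tau^-N^i)$ and
$F(i)\simeq F(\tau^-N^i)\oplus\Bbbk$, and the difference of the dimensions is at
least~$1$.

Let $x=X$ be ordinary. Neither $P$ nor $F$ has a summand $P_X$, so by the definition
of $\Lambda$
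\[
P(X)=\Coker\bigl(P(\tau^-X)\to P[X]\bigr),\qquad
F(X)=\Coker\bigl(F(\tau^-X)\to F[X]\bigr).
\]
By Lemma~\ref{count}, some $\theta\colon P\to F$ is injective at all vertices smaller
than $X$. It identifies the first of these two maps with the restriction of the second
to a subspace of codimension $\delta(\tau^-X)$. Their ranks therefore differ by at most
$\delta(\tau^-X)$. Moreover, $\dim F[X]-\dim P[X]=\delta(E_X)+\mult_X(N)$.
Using~\eqref{multleft} for $N$ and $M$, we get
\[
\dim F(X)-\dim P(X)\geq\delta(E_X)+\mult_X(N)-\delta(\tau^-X)
=\delta(X)+\mult_X(M)\geq\vv(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{faithful}]
Take $P$ as in Lemma~\ref{exists}, and let $H^\circ$ be the open set of monomorphisms
in the vector space $H=\Hom_\Lambda(P,F)$. Since $\vv(y)\geq1$ for all $y$,
Lemma~\ref{count} shows that $H\setminus H^\circ$ has codimension at least~$2$.

For $\theta\in H^\circ$ the module $\Coker\theta$ has dimension vector $\vv$, so
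$\omega$ annihilates it. Thus $\omega$, viewed as an element of
$P_q(p)\subseteq F(p)$, lies in the image of $\theta_p$:
\[
\omega=\theta_p(w(\theta))\qquad\text{for a unique $w(\theta)\in P(p)$.}
\]
By Cramer's rule $w$ is regular on $H^\circ$. A rational function on an affine space
which is regular outside codimension~$2$ is a polynomial. Hence $w$ extends to $H$,
and the identity holds on all of $H$. At $\theta=0$ it reads $\omega=0$.
\end{proof}

\subsection{Passage from $\md\Lambda$ to $\rep(Q)$}

We call a $\Lambda$-module $R$ \emph{normalized} if $R(i)=\Bbbk$ for all $i\in J$.
There is no condition at the ordinary vertices.

\begin{prop}\label{functor}
There is an exact $\Bbbk$-linear functor $\Phi\colon\md\Lambda\to\rep(Q)$ with the
following properties.
\begin{enumerate}
\item[\textup{(1)}] $\Phi(S_i)\simeq N^i$ for $i\in J$, and $\Phi(S_Y)=0$ for
ordinary $Y$.
\item[\textup{(2)}] If $R$ is normalized, then $[U,\Phi(R)]\geq[U,N]-\dim R(U)$ for
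each vertex $U$ of $\Gamma$.
\item[\textup{(3)}] Equality holds in \textup{(2)} if, in every complex~\eqref{mesh},
the first map is injective and the second is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
For a $\Lambda$-module $R$ consider the representations
\[
A=\bigoplus_XX\otimes R(\tau^-X),\qquad
B=\bigoplus_XX\otimes R[X],\qquad
C=\bigoplus_XX\otimes R(X),
\]
where $X$ runs through the vertices of $\Gamma$. There are two ways to make
$A\to B\to C$ a complex. The complexes~\eqref{mesh} give a differential $d'$. On the
other hand, ordinary vertices are not projective, so after regrouping $A$, $B$ and $C$
are the terms of
\begin{equation}\label{regroup}
\bigoplus_{Y\text{ ordinary}}(\tau Y\to E_{\tau Y}\to Y)\otimes R(Y)\ \oplus\
\bigoplus_{i\in J}(0\to N^i\to0)\otimes R(i).
\end{equation}
This gives a differential $d''$. The maps $d'd''$ and $d''d'$ from $A$ to $C$ are
equal. Indeed, each consists of the components $\tau Y\otimes R(Y)\to X\otimes R(X)$,
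one for every arrow $Y\to X$ between ordinary vertices of $\Sigma$, obtained by
tensoring the irreducible map $\tau Y\to X$ with $R(Y)\to R(X)$. Therefore
\begin{equation}\label{monad}
A\xrightarrow{\;d'+d''\;}B\xrightarrow{\;d'-d''\;}C
\end{equation}
is a complex. Let $\Phi(R)$ be its middle homology.

The complex~\eqref{monad} is an exact functor of $R$. For $R=S_Y$ it is an almost split
sequence, and for $R=S_i$ it is $0\to N^i\to0$, which gives (1). By induction on the
length of $R$, the first map in~\eqref{monad} is always injective and the second is
always surjective. It follows that $\Phi$ is exact.

(2). Let $B'$ be the kernel of $B\to C$, so that $\Phi(R)=B'/A$. Left exactness of
$\Hom_Q(U,?)$, together with~\eqref{regroup} and~\eqref{multright}, yields
\[
[U,\Phi(R)]\geq[U,B']-[U,A]\geq[U,B]-[U,C]-[U,A]=[U,N]-\dim R(U).
\]

(3). Here $d'\colon A\to B$ is a section and $d'\colon B\to C$ is a retraction. Since
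$d''$ belongs to the radical of $\rep(Q)$, the same is true of the two maps
in~\eqref{monad}. Hence $B\simeq A\oplus\Phi(R)\oplus C$, and equality holds above.
\end{proof}

\section{Tangent spaces to schemes of representations}\label{geometry}

From now on $Q$ is a Dynkin quiver, $M\in\rep_Q^\dd(\Bbbk)$ and $N\in\CC_M(\Bbbk)$. As
before, $\delta(X)=[X,N]-[X,M]$. We first bound $T_N\CC_M$ from above, and then show
that $T_N\ov{\CO}_M$ attains the bound.

\subsection{Tangent vectors and extensions}

For $U,V\in\rep(Q)$ put $\BZ^1(V,U)=\prod_\alpha\Hom_\Bbbk(V_{s\alpha},U_{t\alpha})$.
The linear map
\[
\eta_{V,U}\colon\prod_{a\in Q_0}\Hom_\Bbbk(V_a,U_a)\to\BZ^1(V,U),\qquad
h\mapsto(h_{t\alpha}V_\alpha-U_\alpha h_{s\alpha}),
\]
has kernel $\Hom_Q(V,U)$ and cokernel $\Ext^1_Q(V,U)$. We denote its image by
$\BB^1(V,U)$. We have $T_N\rep_Q^\dd=\BZ^1(N,N)$, and $\eta_{N,N}$ is the differential
of the orbit map of $N$.

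Let $\CE(V,U)\subseteq\Ext^1_Q(V,U)$ consist of the classes whose pullback along every
homomorphism $X\to V$ with $\delta(X)=0$ is zero. This is a $\Bbbk$-linear subfunctor
in both variables, and $\CE(X,U)=0$ whenever $\delta(X)=0$.

\begin{lem}\label{upper}
We have $\delta\geq0$, and the class of each $Z\in T_N\CC_M$ lies in $\CE(N,N)$.
\end{lem}

\begin{proof}
Fix $X\in\rep(Q)$ and bases of the spaces $X_a$. Then $L\mapsto\eta_{X,L}$ is one of
the matrices $\Theta$ defining $\CC_M$. Hence $\rk\eta_{X,N}\leq\rk\eta_{X,M}$, that
is, $\delta(X)\geq0$. Suppose that $\delta(X)=0$, and let $r$ be the common rank. The
minors of size $r+1$ of $\eta_{X,N+\varepsilon Z}$ vanish. In bases where
$\eta_{X,N}=\left[\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right]$, this says
that the coefficient of $\varepsilon$ maps the kernel of $\eta_{X,N}$ into its image.
Thus $(Z_\alpha h_{s\alpha})\in\BB^1(X,N)$ for all $h\in\Hom_Q(X,N)$, as required.
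\end{proof}

By Theorem~\ref{bongartz} we get $N\in\ov{\CO}_M$. So the two schemes have the same
closed points, and
\begin{equation}\label{chain}
\BB^1(N,N)\subseteq T_N\ov{\CO}_M\subseteq T_N\CC_M.
\end{equation}

\subsection{Proof of the main result}

Section~\ref{algebra} now applies to the pair $(M,N)$. Both schemes are
$\GL_\dd$-stable, so we may assume that $N=\bigoplus_{i\in J}N^i$ is block diagonal.
Then $\BZ^1(N,N)$ is the direct sum of the spaces $\BZ^1(N^j,N^i)$, which we call the
\emph{blocks} $(i,j)$. We use matrix entries as coordinates on it.

\begin{lem}\label{matrix}
There are elements $\omega_z\in\Lambda(j,i)$, one for each coordinate $z$ of each block
$(i,j)$ with $i\neq j$, with the following property. For a normalized module $R$, let
$Z_R\in\BZ^1(N,N)$ have zero diagonal blocks and remaining coordinates
$z(Z_R)=R(\omega_z)$. Then $\Phi(R)\simeq N+Z_R$.
\end{lem}

\begin{proof}
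For $a\in Q_0$ the functor $R\mapsto\Phi(R)_a$ is exact. It is therefore represented by
a projective module, in which $P_x$ has multiplicity $\dim\Phi(S_x)_a$. By
Proposition~\ref{functor}(1) we obtain natural isomorphisms
$\Phi(R)_a\simeq\bigoplus_{i\in J}N^i_a\otimes R(i)$. By the Yoneda lemma, each map
$\Phi(R)_\alpha$ is then given by a matrix independent of $R$, whose entries in the
block $(i,j)$ belong to $\Lambda(j,i)$. As $\Lambda(i,i)=\Bbbk$, the blocks $(i,i)$
have scalar entries, and they define the representation $\Phi(S_i)\simeq N^i$. After a
base change in the spaces $N^i_a$ they are the matrices $N^i_\alpha$.
\end{proof}

In the next statement the dimensions of the spaces $R(X)$ are arbitrary, and we do not
assume that the point $N+Z_R$ belongs to $\ov{\CO}_M$.

\begin{prop}\label{tangent}
Let $R$ be a normalized module such that $Z_R$ lies in a single block $(p,q)$, where
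$p\neq q$. Then $Z_R\in T_N\ov{\CO}_M$.
\end{prop}

\begin{proof}
Let $f$ be a polynomial on $\BZ^1(N,N)$ such that $f(Z)=0$ whenever
$N+Z\in\ov{\CO}_M$. We must show that the linear part of $f$ vanishes at $Z_R$. The
torus $(\Bbbk^*)^J\subseteq\GL_\dd$ which rescales the summands $N^i$ fixes $N$,
preserves $\ov{\CO}_M$, and multiplies the block $(i,j)$ by $t_it_j^{-1}$. So we may
assume that $f$ is a weight vector. We may further assume that
$f(t\cdot Z)=t_pt_q^{-1}f(Z)$, since for any other weight the linear part of $f$
vanishes on the block $(p,q)$.

Discard the monomials of $f$ which involve a block $(i,j)$ with $j\geq i$. They vanish
at $Z_{R'}$ for every normalized $R'$, because $\Lambda(j,i)=0$ for $j>i$. Given a
remaining monomial, draw an arrow $j\to i$ for each of its factors from the block
$(i,j)$. By the weight condition these arrows form a path from $q$ to $p$ together with
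oriented cycles. There are no cycles, since all the arrows increase. Hence the monomial
has the form
\[
z_r\cdots z_1,\qquad\text{where $z_l$ is in the block $(i_l,i_{l-1})$ and
$q=i_0<i_1<\dots<i_r=p$.}
\]
Replacing each such monomial by $\omega_{z_r}\cdots\omega_{z_1}$, we get an element
$\omega\in\Lambda(q,p)$ with
\[
f(Z_{R'})=R'(\omega)\qquad\text{for every normalized module $R'$.}
\]

Let $R'$ have dimension vector $\vv$. Up to isomorphism it is normalized, and
Proposition~\ref{functor}(2) gives $[U,\Phi(R')]\geq[U,N]-\delta(U)=[U,M]$ for all
indecomposable $U$. By Lemma~\ref{matrix} and Theorem~\ref{bongartz}, $N+Z_{R'}$ lies
in $\ov{\CO}_M$, so $R'(\omega)=0$. Proposition~\ref{faithful} now shows that
$\omega=0$, and consequently $f(Z_R)=0$. The monomials with $r\geq2$ vanish on the
block $(p,q)$, so $f(Z_R)$ is the value of the linear part of $f$ at $Z_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
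Let $\CT$ be the image of $T_N\ov{\CO}_M$ in $\Ext^1_Q(N,N)$. By Lemma~\ref{upper}
and~\eqref{chain},
\[
\CT\subseteq\CE(N,N)=\bigoplus_{p,q\in J}\CE(N^q,N^p),
\]
and it suffices to prove that $\CT$ contains each summand. Fix $p$ and $q$ with
$\CE(N^q,N^p)\neq0$. Then $p\neq q$, and $N^q$ is an ordinary vertex.

For $\xi\in\CE(N^q,N^p)$ we define a normalized module $R_\xi$. At the ordinary
vertices put $R_\xi(X)=\CE(X,N^p)$, and let the arrows between them act by pullback
along the chosen irreducible maps. The arrow $q\to N^q$ sends $1$ to $\xi$. The arrow
$\tau^-N^p\to p$, if present, acts by an injection $\CE(\tau^-N^p,N^p)\to\Bbbk$ chosen
independently of $\xi$. Such an injection exists, since $\Ext^1_Q(\tau^-N^p,N^p)$ is
dual to $\End_Q(N^p)=\Bbbk$ by the Auslander--Reiten formula. All other arrows at frozen
vertices act by zero. As $p\neq q$, every path passing through a frozen vertex acts by
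zero. The relations of $\Lambda$ therefore hold, because~\eqref{ass} is a complex.

A path between two different frozen vertices acts on $R_\xi$ by zero unless it goes
from $q$ to $p$, and in that case it acts by a linear function of $\xi$. Hence
$Z_\xi:=Z_{R_\xi}$ lies in the block $(p,q)$ and depends linearly on $\xi$. By
Proposition~\ref{tangent}, taking the class of $Z_\xi$ defines a linear map
\begin{equation}\label{final}
\CE(N^q,N^p)\to\CT\cap\Ext^1_Q(N^q,N^p)\subseteq\CE(N^q,N^p).
\end{equation}
It remains to show that this map is injective, for then the inclusion
in~\eqref{final} is an equality.

For $R_\xi$ the first map in each complex~\eqref{mesh} is injective. This is trivial
for injective $X$, and it holds by construction for $X=N^p$. For any other $X$, every
homomorphism $X\to N^p$ factors through $E_X$, so
$\Ext^1_Q(\tau^-X,N^p)\to\Ext^1_Q(E_X,N^p)$ is injective. Let $R$ be the submodule of
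$R_\xi$ generated by the spaces at the frozen vertices. Then $Z_R=Z_\xi$. For $R$ the
first maps in~\eqref{mesh} are still injective, and the second maps are surjective. If
$\xi\neq0$, then $R(N^q)\neq0$, and Proposition~\ref{functor}(3) gives
\[
[N^q,N+Z_\xi]=[N^q,N]-\dim R(N^q)<[N^q,N].
\]
Thus $N+Z_\xi\not\simeq N$, so the extension of $N^q$ by $N^p$ defined by $Z_\xi$ does
not split. Hence~\eqref{final} is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski,
\emph{Elements of the Representation Theory of Associative Algebras, Vol.~1},
Cambridge University Press, 2006.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{BZ} G.~Bobi\'nski and G.~Zwara,
\emph{Tangent spaces of orbit closures for representations of Dynkin quivers of
type~$\mathbb D$}, arXiv:2108.11722.

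\bibitem{Bo} K.~Bongartz,
\emph{On degenerations and extensions of finite dimensional modules},
Adv. Math. \textbf{121} (1996), 245--287.

\bibitem{HL} D.~Hernandez and B.~Leclerc,
\emph{Quantum Grothendieck rings and derived Hall algebras},
J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{KS} B.~Keller and S.~Scherotzke,
\emph{Graded quiver varieties and derived categories},
J. Reine Angew. Math. \textbf{713} (2016), 85--127.

\bibitem{KN} P.~B.~Kronheimer and H.~Nakajima,
\emph{Yang--Mills instantons on ALE gravitational instantons},
Math. Ann. \textbf{288} (1990), 263--307.

\bibitem{LM} V.~Lakshmibai and P.~Magyar,
\emph{Degeneracy schemes, quiver schemes, and Schubert varieties},
Internat. Math. Res. Notices (1998), no.~12, 627--640.

\bibitem{LP} B.~Leclerc and P.-G.~Plamondon,
\emph{Nakajima varieties and repetitive algebras},
Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 531--561.

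\bibitem{Na} H.~Nakajima,
\emph{Quiver varieties and finite dimensional representations of quantum affine
algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem{Ri} Ch.~Riedtmann,
\emph{Degenerations for representations of quivers with relations},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 275--301.

\bibitem{RZ} Ch.~Riedtmann and G.~Zwara,
\emph{Orbit closures and rank schemes},
Comment. Math. Helv. \textbf{88} (2013), 55--84.

\bibitem{Zw} G.~Zwara,
\emph{Orbit closures for representations of Dynkin quivers are regular in codimension
two}, J. Math. Soc. Japan \textbf{57} (2005), 859--880.

\bibitem{Zt} G.~Zwara,
\emph{On transversal slices for modules over representation finite algebras},
lecture on joint work with G.~Bobi\'nski, ICRA~21, Shanghai, August 2024.

\end{thebibliography}
\end{document}
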